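\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Hh}{{\mathbb H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\nhd}{neighbourhood}
\newcommand{\mconn}{multiply connected}
\newcommand{\lconn}{locally connected}
\newcommand{\sw}{spider's web}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Spiders' webs and local connectedness]{Spiders' Webs and the Points at which a Julia Set is not Locally Connected}
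\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osborne proved that a \lconn\ Julia set of a \tef\ is a \sw. We show that, when there are no \mconn\ Fatou components, it suffices to have local connectedness at all but countably many of the fast escaping points on one curve surrounding a point of the Julia set. In particular, an exceptional set of $\sigma$-finite length can be allowed. A relaxed form of our condition is both necessary and sufficient. The dimension of the exceptional set is sharp: we construct a hyperbolic function whose Fatou components are bounded Jordan domains and whose Julia set is \lconn\ outside a set of Hausdorff dimension one, but is not a \sw. We also show that points of local connectedness can coexist with a Baker domain, a case left open by Baker and Dom\'{i}nguez.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Throughout this paper $f$ is a \tef\ and $f^n$ is its $n$th iterate. The \textit{Fatou set} $F(f)$ is the largest open set on which the iterates form a normal family, its components are the \textit{Fatou components}, and $J(f)=\C\setminus F(f)$ is the \textit{Julia set}. Background on these sets can be found in \cite{B93, BR}.

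We call $J(f)$ \textit{\lconn\ at} $z$ if $z$ has arbitrarily small connected \nhd s in $J(f)$, which need not be open. We write $N(f)$ for the set of points of $J(f)$ at which this fails. Many classes of functions with $N(f)=\emptyset$ are now known; see \cite{ARS, BFR, SY, YZZ}.

A connected set $E\subset\C$ is a \textit{\sw}, in the sense of Rippon and Stallard \cite{RS12}, if there are bounded, simply connected domains $G_1\subset G_2\subset\cdots$ whose union is $\C$ and whose boundaries lie in $E$. Osborne \cite[Theorem 1.1]{Osb} proved that if $N(f)=\emptyset$, then $J(f)$ is a \sw. He also proved that a \sw\ Julia set is \lconn\ at a dense set of points \cite[Theorem 1.3]{Osb}. This raises the question of how much local connectedness is needed to force a \sw, and in particular whether one point is enough.

Our answer involves the fast escaping set. Let $M(r)=M(r,f)=\max_{|z|=r}|f(z)|$, take $R>0$ such that $M(r)>r$ for $r\ge R$, and put
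\[
A_R(f)=\{z:|f^n(z)|\ge M^n(R)\text{ for all }n\ge0\},\qquad A(f)=\bigcup_{m\ge0}f^{-m}(A_R(f)).
\]
The \textit{fast escaping set} $A(f)$ does not depend on $R$, and it lies in the \textit{escaping set} $I(f)=\{z:f^n(z)\to\infty\}$. The main theorem is as follows.

\begin{theorem}
\label{main}
Let $f$ be a \tef\ with no \mconn\ Fatou components. Suppose that, for some bounded domain $G$ meeting $J(f)$, the set $\partial G\cap A(f)\cap N(f)$ is at most countable. Then $J(f)$ is a \sw.
\end{theorem}

A \mconn\ Fatou component disconnects $J(f)$, so the first assumption is necessary. It holds automatically if $J(f)$ is \lconn\ at some point \cite[Theorem A]{BD}. Thus Theorem \ref{main} contains Osborne's theorem. So does the following consequence, in which \textit{length} means one-dimensional Hausdorff measure.

\begin{corollary}
\label{length}
Let $f$ be a \tef\ with no \mconn\ Fatou components. If $A(f)\cap N(f)$ has $\sigma$-finite length, then $J(f)$ is a \sw.
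\end{corollary}

The connected \nhd s in Theorem \ref{main} do not have to be small. It is enough that they are compact and avoid one fixed disc, a condition in the spirit of Jones's notion of aposyndesis \cite{Jon}. In this form the hypothesis is also necessary.

\begin{theorem}
\label{iff}
Let $f$ be a \tef\ with no \mconn\ Fatou components. The following are equivalent.
\begin{enumerate}[(a)]
\item $J(f)$ is a \sw.
\item There are an open disc $D$ meeting $J(f)$ and a bounded domain $G\supset\overline D$ such that all but countably many points of $\partial G\cap A(f)\cap J(f)$ have a compact connected \nhd\ in $J(f)$ that is disjoint from $D$.
\end{enumerate}
\end{theorem}

Two natural statements would go beyond Theorem \ref{main}. The first is that local connectedness at a single point forces a \sw. The second is that $J(f)$ is a \sw\ whenever all Fatou components are bounded and simply connected; Kisaka \cite{Kis} showed that $J(f)$ is then connected. Both statements are false, and they fail for the same function.

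\begin{theorem}
\label{sharp}
There is a hyperbolic \tef\ $f$ of exponential type such that
\begin{enumerate}[(a)]
\item every Fatou component is a bounded Jordan domain;
\item $J(f)$ is not a \sw;
\item $N(f)\subset A(f)$, and $N(f)$ has Hausdorff dimension one.
\end{enumerate}
\end{theorem}

Hence `$\sigma$-finite length' in Corollary \ref{length} cannot be replaced by `Hausdorff dimension one', and local connectedness at every point of $J(f)\setminus A(f)$ does not suffice. The closest earlier example is due to Bergweiler, Fagella and Rempe-Gillen \cite[Example 1.7]{BFR}. It satisfies (a) and has $N(f)\ne\emptyset$. We borrow their idea of producing long Fatou components by imitating an asymptotic value, but our construction is different.

Baker and Dom\'{i}nguez \cite[Theorem E]{BD} proved that an unbounded invariant Fatou component forces $N(f)=J(f)$, unless possibly it is a Baker domain on which $f$ is univalent. We show that this exception really occurs, for a function introduced by Bergweiler \cite{B95a}.

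\begin{theorem}
\label{baker}
The function $h(z)=2(1+z-e^z)$ is univalent on an invariant Baker domain $U$, and $J(h)$ is \lconn\ at every point of $\partial U$ and at every point of $J(h)\setminus I(h)$.
\end{theorem}

Section \ref{prelim} fixes notation and records the known results that we use. Theorems \ref{main} and \ref{iff} and Corollary \ref{length} are proved in Section \ref{proofs}. In Section \ref{points} we develop a way of finding points of local connectedness, and in Section \ref{examples} we apply it to prove Theorems \ref{sharp} and \ref{baker}.

\section{Preliminaries}
\label{prelim}

We write $B(a,r)$, $\overline B(a,r)$ and $C(a,r)$ for the open disc, closed disc and circle with centre $a$ and radius $r$. The unit disc is $\D$ and the open upper half-plane is $\Hh$. A \textit{continuum} is a non-empty compact connected set. We use the standard fact that, if an open set meets $J(f)$, then its images under the iterates of $f$ cover the plane, with at most one point omitted.

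The first two lemmas are due to Sixsmith and to Rippon and Stallard.

\begin{lemma}[{\cite[Theorem 1.5]{Six}}]
\label{six}
Suppose that $f$ has no \mconn\ Fatou components. If there is a bounded open set which meets $J(f)$ and whose boundary lies in $J(f)$, then $J(f)$ is a \sw.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.3]{RS12}}]
\label{rs}
Suppose that $f$ has no \mconn\ Fatou components, and that $M(r)>r$ for $r\ge R$. Then, for each $m\ge0$, every component of $J(f)\cap f^{-m}(A_R(f))$ is unbounded.
\end{lemma}

We use Wiman--Valiron theory in the following form.

\begin{lemma}
\label{wv}
There is a set $\mathcal E\subset[1,\infty)$ of finite logarithmic measure with the following property. If $r\in[1,\infty)\setminus\mathcal E$, $|\zeta|=r$ and $|f(\zeta)|=M(r)$, then there is a univalent function $\lambda$ on $B(0,60)$ such that
\[
\lambda(0)=0,\qquad|\lambda'|\le\tfrac1{100},\qquad f(\zeta e^{\lambda(\tau)})=f(\zeta)e^\tau .
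\]
\end{lemma}

\begin{proof}
Let $\nu=\nu(r)$ be the central index of $f$, which tends to infinity with $r$. By the Wiman--Valiron theorem (see \cite{Hay} or \cite[Theorem 2.1]{RS19}), the functions $\tau\mapsto\log(f(\zeta e^{\tau/\nu})/f(\zeta))$ tend locally uniformly to the identity as $r\to\infty$ outside a set of finite logarithmic measure. For large such $r$ they have inverses on $B(0,60)$ that fix $0$ and have derivative at most $2$ in modulus. Dividing the inverse by $\nu$ gives $\lambda$.
\end{proof}

The next lemma is a standard consequence of the Jordan--Schoenflies theorem.

\begin{lemma}
\label{cross}
Let $E$ be a bounded Jordan domain, and let $p_1,q_1,p_2,q_2$ be distinct points in this cyclic order on $\partial E$. If $P,Q\subset\C\setminus E$ are continua with $p_1,p_2\in P$ and $q_1,q_2\in Q$, then $P\cap Q\ne\emptyset$.
\end{lemma}

The \textit{singular values} of $f$ are its critical values and its finite asymptotic values. We call $f$ \textit{hyperbolic} if they lie in a compact set all of whose points belong to attracting basins. The following facts are in \cite[Propositions 2.1 and 2.2, Theorems 1.2 and 1.10, and Corollary 1.11]{BFR}; part (b) goes back to \cite[Lemma 5.1]{Rem}.

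\begin{lemma}
\label{hyp}
Let $f$ be a hyperbolic \tef.
\begin{enumerate}[(a)]
\item $F(f)$ is a finite union of attracting basins, each of which contains a singular value, and all Fatou components are simply connected.
\item Let $K$ be a finite union of disjoint closed discs such that $f(K)$ and the closure of the set of singular values lie in $\inte K$. Put $W=\C\setminus K$. Then there is $\mu>1$ such that, on $f^{-1}(W)$, the map $f$ expands the hyperbolic metric of $W$ by a factor of at least $\mu$.
\item If $f$ has no finite asymptotic values and each Fatou component contains only finitely many critical points, then all Fatou components are bounded.
\item An invariant Fatou component that contains no asymptotic curve and only finitely many critical points is bounded.
\item Every bounded Fatou component is a Jordan domain.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{main} and related results}
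\label{proofs}

We derive our positive results from a description of the Julia sets that are not spiders' webs.

\begin{theorem}
\label{structure}
Let $f$ be a \tef\ with no \mconn\ Fatou components, and suppose that $J(f)$ is not a \sw. Let $D$ be an open disc meeting $J(f)$, and let $G\supset\overline D$ be a bounded domain. Then there is an uncountable family of continua in $A(f)\cap J(f)$, each meeting both $D$ and $\partial G$, such that no continuum in $J(f)\setminus D$ meets two members of the family.
\end{theorem}

Rippon and Stallard \cite[Theorems 1.1 and 1.2]{RS19} proved results of a similar shape for $I(f)$ and $A(f)$, assuming that the complement of the set in question contains an unbounded closed connected set. We follow them in using Eremenko's construction \cite{Ere} with a choice of two preimages at each step, and in pulling back separating sets through Wiman--Valiron discs. In our setting $F(f)$ need not contain any unbounded connected set, as Theorem \ref{sharp} shows. We therefore separate each pair of continua by bounded paths chosen for that pair. Part (c) of Lemma \ref{erem} below is what makes this possible.

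\begin{proof}[Proof of Theorem \ref{iff}, assuming Theorem \ref{structure}]
Suppose that (b) holds and (a) does not. In each continuum $K$ of the family given by Theorem \ref{structure}, choose a point $x_K\in\partial G$. These points are distinct, because a single point is a continuum. By (b), uncountably many of them have a compact connected \nhd\ $\Gamma_K$ in $J(f)$ that misses $D$. If $\Gamma_K$ met $\Gamma_{K'}$ with $K\neq K'$, their union would be a continuum in $J(f)\setminus D$ meeting $K$ and $K'$. So $J(f)$ contains uncountably many disjoint, non-empty, relatively open sets, which is impossible.

Now suppose that (a) holds. From the domains in the definition of a \sw\ select three, $G_1,G_2,G_3$, such that $G_1$ meets $J(f)$, $\overline{G_1}\subset G_2$ and $\overline{G_2}\subset G_3$. Let $\Gamma=J(f)\cap(\overline{G_3}\setminus G_1)$. Suppose that $\Gamma$ splits into two disjoint non-empty closed sets. Each of the connected sets $\partial G_1$ and $\partial G_3$ lies in one of them. Adding $J(f)\cap\overline{G_1}$ to the piece containing $\partial G_1$, and $J(f)\setminus G_3$ to the piece containing $\partial G_3$, then disconnects $J(f)$. This is a contradiction, so $\Gamma$ is a continuum. It is a \nhd\ in $J(f)$ of every point of $\partial G_2$. Hence (b) holds with $G=G_2$ and any disc $D\subset G_1$ that meets $J(f)$.
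\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{length}]
In the situation of Theorem \ref{main}, take a disc $D$ meeting $J(f)$ with $\overline D\subset G$. If $J(f)$ is \lconn\ at $x\in\partial G$, then the closure of a sufficiently small connected \nhd\ of $x$ is compact and misses $D$. So Theorem \ref{iff} applies.

A set of finite length meets $C(0,r)$ in a finite set for almost every $r$, by Eilenberg's inequality \cite[Theorem 7.7]{Mat}. A set of $\sigma$-finite length therefore meets almost every such circle in a countable set. The corollary follows on taking $G=B(0,r)$ for a suitable large $r$.
\end{proof}

Two lemmas are needed for Theorem \ref{structure}. In both of them we assume that $f$ has no \mconn\ Fatou components.

\begin{lemma}
\label{long}
Suppose that $J(f)$ is not a \sw, and let $B$ be an open disc meeting $J(f)$. Then $F(f)$ contains polygonal paths that start in $B$ and end at points of arbitrarily large modulus.
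\end{lemma}

\begin{proof}
Otherwise the union of $B$ and all Fatou components that meet $B$ is a bounded open set. Every Fatou component meeting this set is contained in it, so its boundary lies in $J(f)$. This contradicts Lemma \ref{six}.
\end{proof}

Let $\Sigma$ be the set of sequences $s=(s_n)_{n\ge0}$ with $s_n\in\{0,1\}$. Given positive numbers $r_n$, we write
\[
X_n=\{w:|f^j(w)|\ge r_{n+j}\text{ for all }j\ge0\},
\]
so that $f(X_n)\subset X_{n+1}$.

\begin{lemma}
\label{erem}
There are points $\zeta_n$, with moduli $r_n$, such that every disc $B(0,r_n)$ meets $J(f)$, and there are points $u_n(s)\in\D$, for $n\ge0$ and $s\in\Sigma$, such that the following hold.
\begin{enumerate}[(a)]
\item $X_n\cap\overline B(0,r_n)=\emptyset$, and $X_0=A_R(f)$ for some $R$ such that $M(r)>r$ for $r\ge R$. The points $w(s)=\zeta_0e^{u_0(s)}$ are distinct and lie in $X_0\cap J(f)$, and $f^n(w(s))=\zeta_ne^{u_n(s)}$.
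\item There are univalent functions $\Phi_{s,n}$ on $B(0,50)$, depending only on $n$ and $s_0,\dots,s_{n-1}$, such that
\[
f^{n+1}(\Phi_{s,n}(\tau))=\zeta_{n+1}e^\tau\quad\text{and}\quad\Phi_{s,n}(8\pi is_n+u_{n+1}(s))=w(s).
\]
As $n$ increases, their images are nested and shrink to $w(s)$.
\item There is a path $\alpha_n(s)$ in $\{u\in\D:\re u\ge0\}$ from the imaginary axis to $u_n(s)$ such that $\zeta_ne^u\notin X_n$ for every point $u$ of the path other than its terminal point.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r_0\notin\mathcal E$ so large that $B(0,r_0)$ meets $J(f)$, that $M(r)>r$ for $r\ge r_0$, and that $\mathcal E\cap[r_0,\infty)$ has logarithmic measure less than $\log2$. Then choose $r_{n+1}\in(M(r_n),2M(r_n))\setminus\mathcal E$ inductively. Let $\zeta_n$ and $\lambda_n$ be as in Lemma \ref{wv} for $r=r_n$, and write $\zeta_{n+1}=f(\zeta_n)e^{b_n}$ with $0<\re b_n<\log2$ and $|\im b_n|\le\pi$. Since $r_{n+1}>M(r_n)$,
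\begin{equation}
\label{strict}
|f(w)|\ge r_{n+1}\quad\text{implies}\quad|w|>r_n.
\end{equation}
In particular, $X_n$ misses $\overline B(0,r_n)$.

For $\sigma\in\{0,1\}$, put $\Lambda_{n,\sigma}(u)=\lambda_n(b_n+8\pi i\sigma+u)$. This map sends $\D$ univalently into $B(0,\frac35)$, has Lipschitz constant at most $\frac1{100}$, and satisfies
\[
f(\zeta_ne^{\Lambda_{n,\sigma}(u)})=\zeta_{n+1}e^u.
\]
By \eqref{strict}, $\re u\ge0$ implies $\re\Lambda_{n,\sigma}(u)>0$. Fix $s$, and abbreviate
\[
\Lambda_n^k=\Lambda_{n,s_n}\circ\cdots\circ\Lambda_{k-1,s_{k-1}}\quad(k>n),\qquad\Lambda_n^n=\mathrm{id}.
\]
The limits $u_n(s)=\lim_{k\to\infty}\Lambda_n^k(0)$ exist and satisfy $u_n(s)=\Lambda_{n,s_n}(u_{n+1}(s))$ and $\re u_n(s)>0$. Hence $f^n(w(s))=\zeta_ne^{u_n(s)}$ and $w(s)\in X_0$. The functions
\[
\Phi_{s,n}(\tau)=\zeta_0\exp\big(\Lambda_0^n(\lambda_n(b_n+\tau))\big)
\]
have the properties in (b).

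If $s$ and $t$ first differ at position $n$, then $\Phi_{s,n}=\Phi_{t,n}$, and univalence gives $w(s)\ne w(t)$. Each circle $C(0,r_{n+1})$ meets $J(f)$, since otherwise it would lie in a \mconn\ Fatou component. So the image of each $\Phi_{s,n}$ meets $J(f)$, and therefore $w(s)\in J(f)$.

The sequence $M^{-n}(r_n)$ increases and is bounded by $|w(s)|$. Let $R$ be its limit. Then $M^j(R)\ge r_j$, so $A_R(f)\subset X_0$. Conversely, if $w\in X_0$, then $|f^j(w)|\ge M^j(M^{-k}(r_k))$ for all $k\ge j$, so $w\in A_R(f)$. This completes the proof of (a).

For (c), consider the paths
\[
\Lambda_n^k\big(\lambda_k([0,b_k+8\pi is_k])\big),\qquad k\ge n.
\]
The $k$th of these runs in $\D$ from $\Lambda_n^k(0)$ to $\Lambda_n^{k+1}(0)$, and they shrink to $u_n(s)$. Together with this point they form a path from $0$ to $u_n(s)$. If $u$ lies on the $k$th piece, then $|f^{k-n+1}(\zeta_ne^u)|\le r_{k+1}$. Thus $f^{k-n+1}(\zeta_ne^u)\notin X_{k+1}$, and so $\zeta_ne^u\notin X_n$. We take $\alpha_n(s)$ to be the part of this path that begins at its last point on the imaginary axis.
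\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
There are uncountably many points $w(s)$, and the iterates of $f$ have only countably many critical values. So there are $s^*\in\Sigma$, $m\ge1$ and a branch $\varphi$ of $f^{-m}$ that maps a \nhd\ $V$ of $w(s^*)$ into $D$. Choose $n_0$ such that the image of $\Phi_{s^*,n_0}$ lies in $V$, and consider only those $s$ that agree with $s^*$ in positions $0,\dots,n_0-1$. For these $s$ and all $n\ge n_0$, the image of $\Phi_{s,n}$ lies in $V$.

The point $a_s=\varphi(w(s))\in D$ belongs to the closed set $J(f)\cap f^{-m}(X_0)$, whose components are unbounded by Lemma \ref{rs}. Hence there is a continuum
\[
K_s\subset J(f)\cap f^{-m}(X_0)\subset J(f)\cap A(f)
\]
that contains $a_s$ and meets $\partial G$. Suppose that $s\ne t$ and that a continuum $\Gamma\subset J(f)\setminus D$ meets both $K_s$ and $K_t$. We obtain a contradiction from Lemma \ref{cross}, and this will prove the theorem.

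Let $n\ge n_0$ be the first position at which $s$ and $t$ differ, say $s_n=0$ and $t_n=1$. Write
\[
g=f^{m+n+1},\quad\Psi=\varphi\circ\Phi_{s,n},\quad\zeta=\zeta_{n+1},\quad r=r_{n+1},\quad X=X_{n+1},
\]
and let $\alpha=\alpha_{n+1}(s)$ and $\alpha'=\alpha_{n+1}(t)$. Then $\Psi$ maps $B(0,50)$ univalently into $D$, and
\[
g(\Psi(\tau))=\zeta e^\tau,\qquad g(K_s\cup K_t)\subset X.
\]
The paths $\Psi(\alpha)$ and $\Psi(\alpha'+8\pi i)$ end at $a_s$ and $a_t$, so
\[
Q=\Psi(\alpha)\cup K_s\cup\Gamma\cup K_t\cup\Psi(\alpha'+8\pi i)
\]
is a continuum. Choose $\varrho$ such that $Q\cup\overline D\subset B(0,\varrho)$.

We now construct a second continuum $P$. Let
\[
T=\overline B(0,r)\cup\zeta e^{\alpha}\cup\zeta e^{\alpha'}.
\]
By Lemma \ref{long}, there is a polygonal path in $F(f)$ from $B(0,r)$ to a point outside $T$ of modulus greater than $M(\varrho,g)$. Let $p$ be its last point in $T$, and let $\gamma$ be the part of the path that begins at $p$. If $|p|=r$, write $p=\zeta e^v$ with $v\in[-\pi i,\pi i]$, and let $\beta$ be the constant path at $v$. Otherwise $p=\zeta e^v$, where $v$ lies on $\alpha$ or $\alpha'$. The terminal points of these paths correspond to points of $J(f)$, so $v$ is not one of them. In this case let $\beta$ be the initial part of $\alpha$ or $\alpha'$ that ends at $v$. In both cases $\beta$ joins the imaginary axis to $v$, and
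\begin{equation}
\label{beta}
\beta\subset\{\tau:\re\tau\ge0,\ |\tau|\le\pi\},\qquad\zeta e^\beta\cap X=\emptyset.
\end{equation}

Put $\beta_\pm=\Psi(\beta\pm4\pi i)$. Lift $\gamma$ under $g$, starting at $\Psi(v\pm4\pi i)$ and continuing along any available branch at a critical point. The end of $\gamma$ has modulus greater than $M(\varrho,g)$, so the lift must reach $C(0,\varrho)$. Let $\gamma_\pm$ be the lift up to the first time that it does so. Then
\[
P=\beta_-\cup\gamma_-\cup C(0,\varrho)\cup\gamma_+\cup\beta_+
\]
is a continuum.

We claim that $P\cap Q=\emptyset$. The circle $C(0,\varrho)$ misses $Q$ by the choice of $\varrho$. The paths $\beta_\pm$ miss $\Gamma$ because they lie in $D$, and they miss $K_s\cup K_t$ by \eqref{beta}. They miss $\Psi(\alpha)$ and $\Psi(\alpha'+8\pi i)$ because $\Psi$ is injective and $3\pi\le|\im\tau|\le5\pi$ on $\beta\pm4\pi i$. Finally, apart from their initial points, which lie on $\beta_\pm$, the paths $\gamma_\pm$ are mapped by $g$ into $F(f)\setminus T$, whereas $g(Q)\subset J(f)\cup T$. This proves the claim.

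Now consider the Jordan domain
\[
E=\Psi(\{\tau:-1<\re\tau<0,\ |\im\tau|<30\}).
\]
It lies in $D$, so it misses $\Gamma$ and $C(0,\varrho)$. Also $|g|<r$ on $E$, while $|g|\ge r$ on all the other pieces of $P$ and $Q$. Hence $P$ and $Q$ miss $E$. The initial points of
\[
\beta_-,\quad\Psi(\alpha),\quad\beta_+,\quad\Psi(\alpha'+8\pi i)
\]
lie on $\partial E$ in this order, and they belong alternately to $P$ and to $Q$. This contradicts Lemma \ref{cross}.
\end{proof}

\section{Points of local connectedness}
\label{points}

This section contains the part of the argument that is common to our two examples. We assume throughout it that $f$ is a \tef\ with $f(\R)\subset[0,\infty)$ that has the following properties.

\begin{enumerate}[(H1)]
\item There are disjoint closed discs $D_0=\overline B(0,\delta)$ and $D_1$, the latter centred on the positive real axis, such that $f(D_j)\subset\inte D_j$ for $j=0,1$. The singular values of $f$ lie in a compact subset of $\R\cap\inte(D_0\cup D_1)$.
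\item $f$ is increasing on the real interval between $D_0$ and $D_1$, and the Fatou components $U_0\supset D_0$ and $U_1\supset D_1$ are bounded Jordan domains.
\item $f$ has no zeros in $\Hh$, and a branch $\theta$ of $\log f$ is univalent in $\Hh$. We extend $\theta$ continuously to the real points at which $f\ne0$. There is a constant $c$ such that
\[
|\theta(z)|\le c|z|\quad\text{and}\quad|z|\le c(|\theta(z)|+1)
\]
whenever $z\in\overline\Hh$ and $|f(z)|\ge\delta$.
\item If $x$ is real and $f(x)$ lies to the right of $D_1$, then $\im\theta(x)$ is an endpoint of the interval $\im\theta(\Hh)$.
\end{enumerate}

By (H1), $f$ is hyperbolic. Let $H^+=\overline\Hh\setminus\inte(D_0\cup D_1)$, and let $H^-$ be its reflection in $\R$. By Lemma \ref{hyp}(a), the closed sets $W_n=f^{-n}(H^+\cup H^-)$ decrease to $J(f)$.

Each of $H^\pm$ has a simply connected \nhd\ free of singular values. So every local branch of $f^{-1}$ at a point of $H^\pm$ extends over $H^\pm$. Since $f$ is real, (H1) shows that the extension takes its values in just one of the sets $H^+$ and $H^-$. By composition, the same is true for branches of $f^{-n}$.

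The branches of $f^{-1}$ with values in $H^+$ can be labelled using $\theta$. Let $\mathcal I$ be the set of integers $k$ for which $\theta(\Hh)$ meets the strip $\{\xi:k\pi<\im\xi<(k+1)\pi\}$. This is an interval of integers. As $\theta$ is univalent and all singular values are real, for each $k\in\mathcal I$ there is exactly one such branch $\phi_k$ with
\begin{equation}
\label{strip}
k\pi\le\im\theta\circ\phi_k\le(k+1)\pi.
\end{equation}
It is defined on $H^+$ if $k$ is even and on $H^-$ if $k$ is odd. Every point of $W_1\cap H^+$ lies in the range of some $\phi_k$.

\begin{lemma}
\label{exhaust}
There is a constant $L$ such that, for every large $t$, there is a continuum $V_t$ with
\[
J(f)\cap H^+\cap\overline B(0,t)\subset V_t\subset J(f)\cap H^+\cap\overline B(0,Lt).
\]
\end{lemma}

\begin{proof}
By (H1), $f$ has a fixed point in the interval between $D_0$ and $D_1$. Every such fixed point is repelling, by Lemma \ref{hyp}(b), and so has $f'>1$. Hence there is exactly one, say $p$. Since $f$ is increasing, points of the interval to the left of $p$ are eventually mapped into $D_0$, and points to the right into $D_1$. The Jordan domains $U_0$ and $U_1$ are symmetric in $\R$, so
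\[
U_0\cap\R=(p_-,p),\qquad U_1\cap\R=(p,p_+),
\]
where $p_-<0$ and $p_+$ lies to the right of $D_1$. Thus $Y=(\partial U_0\cup\partial U_1)\cap\overline\Hh$ is a continuum in $J(f)\cap H^+$ containing $p_-$, $p$ and $p_+$.

For $k\in\mathcal I$, let $Y_k$ be the image under $\phi_k$ of $Y$ or of its reflection, according to the parity of $k$. We check that $Y_{k-1}$ meets $Y_k$ whenever $k-1,k\in\mathcal I$. Let $q$ be whichever of $p_\pm$ has the sign of $(-1)^k$, and put $z=\phi_k(q)$. Then $\im\theta(z)=k\pi$ is an interior point of $\im\theta(\Hh)$. By (H4), and because $f\ge0$ on $\R$, the point $z$ is not real. So $\theta(\Hh)$ contains a \nhd\ of $\theta(z)$, and hence $\phi_{k-1}(q)=z$ as well. Note also that $p\in Y_{k_0}$ for some $k_0$, since $p$ is fixed.

We prove by induction on $n$ that, for a suitable $L$, each $z\in W_n\cap H^+$ is joined to $p$ by a continuum in $W_n\cap H^+\cap\overline B(0,L|z|)$. Since $|z|\ge\delta$, this holds for $n=0$ if $L$ is large.

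Let $z\in W_{n+1}\cap H^+$, and choose $k$ with $z=\phi_k(f(z))$. By the inductive hypothesis and symmetry, $f(z)$ is joined to $p$ by a continuum $Z\subset W_n\cap\overline B(0,L|f(z)|)$ lying in the domain of $\phi_k$. Let $Z'$ be the union of $\phi_k(Z)$ and the sets $Y_j$ with $j$ between $k_0$ and $k$ inclusive. Then $Z'$ is a continuum in $W_{n+1}\cap H^+$ containing $z$ and $p$. On $Z'$ we have, by \eqref{strip},
\[
|\im\theta|\le|\theta(z)|+c_1,\qquad\log\delta\le\re\theta\le|\theta(z)|+\log L+c_1,
\]
where $c_1$ is independent of $z$, $n$ and $L$. By (H3), $Z'\subset\overline B(0,c_2(|z|+\log L))$, where $c_2$ is also independent of $z$, $n$ and $L$. The induction is complete provided that $L$ was chosen so large that $c_2(1+\delta^{-1}\log L)\le L$.

For large $t$, the components of $W_n\cap H^+\cap\overline B(0,Lt)$ that contain $p$ form a decreasing sequence of continua. We take $V_t$ to be their intersection.
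\end{proof}

Let $W=\C\setminus(D_0\cup D_1)$. For $Z\subset W\cap H^\pm$, let $d(Z)$ be the diameter of $Z$ when distances are measured along paths in $W\cap H^\pm$, using the hyperbolic metric of $W$. This is finite if $Z$ is compact.

\begin{lemma}
\label{pull}
Let $z\in J(f)$. Suppose that there is a constant $d_0$ such that the following holds for infinitely many $n$: for each sign with $f^n(z)\in H^\pm$, the point $f^n(z)$ has a connected \nhd\ $Z$ in $J(f)\cap H^\pm$ with $d(Z)\le d_0$. Then $J(f)$ is \lconn\ at $z$. In particular, $N(f)\subset I(f)$.
\end{lemma}

\begin{proof}
There are no critical points in $J(f)$, so $f^n$ is a local homeomorphism at $z$. Extend the branch of $f^{-n}$ that sends $f^n(z)$ to $z$ over $H^\pm$, and apply it to $Z$. If $f^n(z)$ is real, do this for both signs and take the union. The result is a connected \nhd\ of $z$ in $J(f)$. By Lemma \ref{hyp}(b), its hyperbolic diameter is at most $2\mu^{-n}d_0$, which tends to $0$.

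If $z\notin I(f)$, then for some large $t$ we have $|f^n(z)|<t$ for infinitely many $n$, and we can take $Z$ to be $V_t$ or its reflection.
\end{proof}

\section{Examples}
\label{examples}

Our first example proves Theorem \ref{sharp}. On most of the real axis the function is close to a small multiple of $\sin^2z$, and takes values in the basin of $0$. This behaviour is interrupted by a very sparse sequence of peaks, which take values in a second basin. The peaks keep the Fatou components bounded, but the stretches between them are too long for a \sw\ to exist. We write $\exp^n$ for the $n$th iterate of the exponential function.

\begin{example}
\label{one}
Let $0<\varepsilon<1$, and let $(n_k)_{k\in\Z}$ be integers with $n_0=1$, $n_1\ge7/\varepsilon$, and
\[
n_{k+1}\ge\exp^{n_k}(n_k),\qquad n_{-k}=-n_k,\qquad\text{for }k\ge1.
\]
Put $x_k=\pi n_k$ and
\[
\omega(z)=\varepsilon+\sum_{k\in\Z}\frac1{z-x_k},\qquad q(z)=\omega(z)\sin z,\qquad f(z)=\pi q(z)^2.
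\]
If $\varepsilon$ is sufficiently small, then $f$ has all the properties stated in Theorem \ref{sharp}.
\end{example}

\begin{proof}
We divide the proof into five steps. The letter $c$ denotes positive constants that depend only on $f$.

\smallskip
\textit{Step 1: estimates.} Let $x_k$ be a point of the sequence nearest to $z$. For $j\ne k$ we have
\[
|z-x_j|\ge\tfrac12|x_j-x_k|\ge\tfrac14\max\{|x_j|,x_1\},
\]
and so $\sum_{j\ne k}|z-x_j|^{-1}\le20/x_1\le\varepsilon$. It follows that
\begin{equation}
\label{near}
\Big|q(z)-\frac{\sin z}{z-x_k}\Big|\le2\varepsilon|\sin z|
\end{equation}
and, by dominated convergence, that
\begin{equation}
\label{far}
\omega(z)\to\varepsilon\quad\text{as }\inf_j|z-x_j|\to\infty.
\end{equation}
The function $q$ is real and entire, and $|q(z)|\le(1+2\varepsilon)e^{|\im z|}$ by \eqref{near}. Thus $f$ has exponential type, and $M(r)\le e^{3r}$ for large $r$.

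Since $\im\omega<0$ in $\Hh$, all zeros of $q$ are real. Hadamard's factorisation theorem then gives $\im(q'/q)<0$ in $\Hh$. Hence all critical points of $f$ are real. Also, $\theta=\log f$ is univalent in $\Hh$, because $\Hh$ is convex and $\theta'$ takes its values in a half-plane that omits $0$.

In $\Hh$ we have $\sin z=\frac i2e^{-iz}(1-e^{2iz})$, and both $1-e^{2iz}$ and $\omega(z)$ have bounded argument. So $\im\theta(z)=-2\re z+O(1)$. By \eqref{far}, $\log|f(z)|=2\im z+O(1)$ for large $\im z$. The same estimate holds for bounded $\im z\ge0$ provided that $|f(z)|\ge\frac12$. Therefore
\begin{equation}
\label{theta}
|\theta(z)+2iz|\le c\qquad\text{for }z\in\overline\Hh\text{ with }|f(z)|\ge\tfrac12.
\end{equation}

\smallskip
\textit{Step 2: properties (H1)--(H4) and part (a).} Let $D_0=\overline B(0,\frac12)$ and $D_1=\overline B(\pi,\frac12)$. By \eqref{near}, as $\varepsilon\to0$ the functions $(-1)^{n_k}q(x_k+u)$ tend to $(\sin u)/u$, uniformly in $k$ and in $|u|\le4$. For $|u|\le\frac12$ we have
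\[
\pi\Big|\frac{\sin^2u}{u^2}-1\Big|\le\pi(4\sinh^2\tfrac12-1)<0.3,\qquad\pi\Big|\frac{\sin u}{u-\pi}\Big|^2\le\frac{\pi\sinh^2\frac12}{(\pi-\frac12)^2}<0.2.
\]
The derivative of $(\sin u)/u$ vanishes in $[-\pi,\pi]$ only at $0$. Also $|q(x)|\le1/\pi+2\varepsilon$ if $x$ is real and at distance at least $\pi$ from every $x_k$. So, for small $\varepsilon$:
\begin{itemize}
\item $f(D_0)\subset B(0,\frac13)$, and $f(\overline B(x_k,\frac12))\subset B(\pi,\frac13)$ for every $k$;
\item $q'(x)\ne0$ if $x$ is real and $\frac12\le|x-x_k|\le\pi$ for some $k$;
\item $0\le f(x)\le\frac13$ if $x$ is real and $|x-x_k|\ge\pi$ for every $k$;
\item $f(\R)\subset[0,\pi+\frac13]$, and $f$ is increasing on $[\frac12,\pi-\frac12]$.
\end{itemize}
In particular, all critical values of $f$ lie in $[0,\frac13]\cup[\pi-\frac13,\pi+\frac13]$.

Suppose that $f$ has a finite limit along a path to infinity. By \eqref{far}, the path lies in a horizontal strip. It therefore crosses lines $\re z=\xi$ and $\re z=\xi+\pi/2$ with $\xi\in\pi\Z$ arbitrarily far from all the points $x_k$. On the first of these lines $\sin^2z\le0$, and on the second $\sin^2z\ge1$. By \eqref{far}, the limit is both at most $0$ and at least $\pi\varepsilon^2$, which is absurd. So $f$ has no finite asymptotic values, and (H1) holds.

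We have $f(0)=0$ and $f(x_k)=\pi$ for all $k$, while all other multiples of $\pi$ are mapped to $0$. Since $0$ and $\pi$ are distinct attracting fixed points, $J(f)\cap\R$ is unbounded in both directions. A Fatou component that meets $\R$ is symmetric and simply connected, so it meets $\R$ in a single interval, which must be bounded. Hence each Fatou component contains only finitely many critical points. Part (a) of Theorem \ref{sharp}, and with it (H2), now follows from Lemma \ref{hyp}(c) and (e). Property (H3) follows from \eqref{theta}, since $|f(z)|\ge\frac12$ implies $|z|>\frac12$. Property (H4) holds vacuously.

\smallskip
\textit{Step 3: part (b).} Apply Rouch\'e's theorem to \eqref{theta} in a disc of fixed large radius about $ir/2$. This shows that, for all large $r$, the set $\theta(B(0,r)\cap\Hh)$ contains $\overline B(r,\pi)$. So there is $r_0$ such that
\begin{equation}
\label{circle}
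f(B(0,r))\supset C(0,e^r)\qquad\text{for }r\ge r_0.
\end{equation}

Suppose that $J(f)$ is a \sw. Then there are a domain $G$ and a number $R$ such that $B(0,r_0)\subset G\subset B(0,R)$ and $\partial G\subset J(f)$. We may take $R$ so large that $M(r)\le\exp^2(r)$ for $r\ge R$. Let $G_n$ be the union of $f^n(G)$ and its bounded complementary components. Then $\partial G_n\subset f^n(\partial G)\subset J(f)$, and $f(G_n)\subset G_{n+1}$ by the maximum principle. By \eqref{circle} and induction,
\[
B(0,\exp^n(r_0))\subset G_n\subset B(0,\exp^{2n}(R)).
\]
Take $k$ large and $n=\lfloor n_k/2\rfloor$. Then $\exp^n(r_0)>x_k+\pi$, while
\[
\exp^{2n}(R)\le\exp^{n_k}(n_k)\le n_{k+1}<x_{k+1}-\pi.
\]
So $\partial G_n$ meets the interval $[x_k+\pi,x_{k+1}-\pi]$. But this interval is mapped into $D_0$, and so lies in $F(f)$. This contradiction proves (b).

\smallskip
\textit{Step 4: the orbits of points in $N(f)$.} Let $z\in N(f)$ and $z_n=f^n(z)$. By Lemma \ref{pull}, $z_n\to\infty$. Real points have bounded orbits, so no $z_n$ is real. We claim that, for each $\eta\in(0,1)$,
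\begin{equation}
\label{thin}
|\re z_n|\le|z_n|^\eta\qquad\text{for all large }n.
\end{equation}

Suppose that $n$ is large and $\xi=|\re z_n|>|z_n|^\eta$. By symmetry, assume that $z_n\in\Hh$, and choose $k$ with $z_n=\phi_k(z_{n+1})$. Let $Z$ be the image under $\phi_k$ of $V_t$ or of its reflection, where $t=2|z_{n+1}|$. Then $Z$ is a connected \nhd\ of $z_n$ in $J(f)$. On $Z$ we have $|\im\theta-\im\theta(z_n)|\le\pi$ and $\re\theta\le\re\theta(z_n)+\log2L$. By \eqref{theta}, $Z$ lies in a rectangle
\[
\{w:|\re w-\re z_n|\le c,\ 0\le\im w\le\im z_n+c\}.
\]
For large $n$, this rectangle lies in $W$, and its points satisfy $|w|\ge\frac12(\xi+\im w)$. Since $W\supset\{w:|w|>4\}$, the hyperbolic density of $W$ is at most $2/(|w|\log|w|)$ there. So horizontal segments in the rectangle have hyperbolic length at most $1$, and vertical segments have hyperbolic length at most
\[
4\int_{\xi/2}^{2|z_n|}\frac{dv}{v\log v}=4\log\frac{\log(2|z_n|)}{\log(\xi/2)}\le4\log\frac2\eta.
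\]
Thus $d(Z)$ is bounded independently of $n$. By Lemma \ref{pull}, this cannot happen for infinitely many $n$, which proves \eqref{thin}.

It follows from \eqref{thin} and \eqref{theta} that $|z_{n+1}|\ge e^{|z_n|}$ for all large $n$. Take $R\ge6$ such that $r<M(r)\le e^{3r}$ for $r\ge R$, and take $\ell$ large, with $|z_\ell|\ge6R$. Then $|z_{\ell+n}|\ge6M^n(R)$ for all $n\ge0$, by induction, because
\[
e^{6M^n(R)}\ge M^{n+1}(R)^2\ge6M^{n+1}(R).
\]
Hence $N(f)\subset A(f)$.

\smallskip
\textit{Step 5: the dimension of $N(f)$.} By part (b) and Corollary \ref{length}, the dimension is at least one. The upper bound is a covering argument of the kind introduced by Karpi\'{n}ska \cite{Kar}. Fix $\eta\in(0,1)$ and $\kappa>1+\eta$. For large $\varrho$, let
\[
\Omega=\{w:|\im w|\ge\varrho,\ |\re w|\le|w|^\eta\},
\]
and let $E$ be the set of points whose whole orbit lies in $\Omega$. By \eqref{thin}, $N(f)\subset\bigcup_nf^{-n}(E)$. Taking preimages under $f^n$ does not increase Hausdorff dimension. So it is enough to show that $E$ has dimension at most $\kappa$ for some $\varrho$.

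Let $\mathcal Q$ be the collection of closed squares of the unit lattice that meet $\Omega$, and put $\rho(S)=\min_S|f|$ for $S\in\mathcal Q$. By \eqref{far},
\[
f(w)=-\tfrac14\pi\varepsilon^2e^{\mp2iw}(1+o(1))\quad\text{as }\im w\to\pm\infty,
\]
uniformly in $\re w$. The functions $e^{\mp2iw}$ are univalent on a \nhd\ of each unit square. So there is a constant $c$, independent of the large number $\varrho$, such that for all $S\in\mathcal Q$:
\begin{itemize}
\item $|f(w)-f(w')|\ge c^{-1}\rho(S)|w-w'|$ for $w,w'\in S$;
\item $f(S)$ meets at most $c\rho(S)^{1+\eta}$ squares of $\mathcal Q$, because $|f|=O(\rho(S))$ on $S$.
\end{itemize}
Choose $\varrho$ so large that $c/\rho(S)\le\frac12$ and $c^{1+\kappa}\rho(S)^{1+\eta-\kappa}\le1$ for all $S\in\mathcal Q$.

Fix $S_0\in\mathcal Q$. For each $n$, the set $E\cap S_0$ is covered by the non-empty sets of the form
\[
\{w:f^j(w)\in S_j\text{ for }0\le j\le n\},\qquad S_1,\dots,S_n\in\mathcal Q.
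\]
Such a set has diameter at most $\sqrt2\prod_{j<n}(c/\rho(S_j))\le2^{1/2-n}$. Summing first over $S_n$, then over $S_{n-1}$, and so on, we find that the $\kappa$th powers of these diameters add up to at most $2^{\kappa/2}$. Hence $E\cap S_0$, and therefore $E$, has dimension at most $\kappa$. Letting $\eta\to0$ and $\kappa\to1$ completes the proof of (c).
\end{proof}

The second example has unbounded Fatou components, none of them periodic. It gives a simpler counterexample to the one-point statement, and its logarithmic lift gives Theorem \ref{baker}.

\begin{example}
\label{two}
Let $g(z)=z^2e^{2-2z}$. Then $J(g)$ is not a \sw, but it is \lconn\ at every point of $J(g)\setminus I(g)$.
\end{example}

\begin{proof}
The critical points of $g$ are the fixed points $0$ and $1$, and its only finite asymptotic value is $0$. Let $D_0=\overline B(0,\frac1{20})$ and $D_1=\overline B(1,\frac1{10})$. On $D_0$ we have $|g|\le e^{2.1}/400<\frac1{20}$. For $|u|\le\frac1{10}$ we have
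\[
|\log g(1+u)|=2|\log(1+u)-u|\le\tfrac1{90}.
\]
So (H1) holds. All large real numbers are mapped into $D_0$, so $g$ has an unbounded Fatou component and $J(g)$ is not a \sw.

The function $g$ is non-negative on $\R$ and increasing on $[0,1]$. Since $|g|\ge1$ on $\partial\D$, induction shows that the component of $g^{-n}(\inte D_0)$ containing $0$ lies in $\D$ for every $n$. Hence $U_0\subset\D$. The component $U_1$ is bounded by Lemma \ref{hyp}(d), so (H2) follows from Lemma \ref{hyp}(e).

The function $\theta(z)=2\log z+2-2z$ is univalent in $\Hh$, since $\im\theta'<0$ there. It satisfies the inequalities in (H3) for $|z|\ge\frac1{20}$, and so wherever $|g|\ge\frac1{20}$. Finally, if $x$ is real and $g(x)>1$, then $x<0$ and $\im\theta(x)=2\pi$, whereas $\im\theta<2\pi$ in $\Hh$. So (H4) holds, and Lemma \ref{pull} gives $N(g)\subset I(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baker}]
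With $g$ as in Example \ref{two}, we have $\exp\circ h=g\circ\exp$. By a theorem of Bergweiler \cite{B95b}, this implies that $J(h)=\exp^{-1}(J(g))$. The function $h$ is conjugate by a translation to $2-\log2+2z-e^z$, and it is shown in \cite{B95a} that $U=\exp^{-1}(U_0)$ is an invariant Baker domain on which $h$ is univalent.

The exponential map is a local homeomorphism. So, by Example \ref{two}, $J(h)$ is \lconn\ at every $z\in J(h)$ for which $e^z\notin I(g)$. If $z\in\partial U$, then the orbit of $e^z$ under $g$ stays in the compact set $\partial U_0$. If $z\notin I(h)$, then the sequence $g^n(e^z)=\exp(h^n(z))$ has a bounded subsequence. In both cases $e^z\notin I(g)$, as required.
\end{proof}

\end{document}
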